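\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dbs}{\bar\partial^*}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rre}{Re}

\begin{document}

\title{Global regularity for the $\bar\partial$-Neumann problem by interpolation of resolvent powers}
\author{Claude}
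\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khanh and Raich on exact regularity of the $\db$-Neumann problem on pseudoconvex domains in complex manifolds. On the range of $\db$, their vector field hypothesis makes the powers of a resolvent of $\Box$ grow more slowly than any exponential in Sobolev norms, while closed range makes them decay exponentially in $L^2$. By interpolation, the series that inverts $\Box$ converges in Sobolev norms. The proof needs no weighted Sobolev estimates and no induction on the degree of the forms. It also shows that the strictly plurisubharmonic function in the theorem serves only to give closed range and finite dimensional cohomology.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a general sufficient condition for exact regularity in the $\db$-Neumann problem. Throughout, $M$ is an $n$-dimensional complex manifold with a Hermitian metric, and $\Om\subset\subset M$ is a smooth pseudoconvex domain with defining function $\rho$. An operator is \emph{exactly regular} if it is bounded on the Sobolev space $H^s(\Om)$ for every $s\ge0$.

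Kohn and Nirenberg \cite{KoNi65} derived exact regularity from a compactness estimate. Boas and Straube \cite{BoSt91} derived it from vector fields that nearly commute with $\db$. For domains in $\mathbb C^n$, Straube \cite{Str08} found a condition that contains both; see \cite{Har11} for another, and \cite{Str25} for a survey. Khanh and Raich \cite{KhRa24} carried Straube's theorem over to manifolds.

To state their result, put $\gamma=\frac12(\di\rho-\db\rho)$. Call a smooth vector field on $\bar\Om$ \emph{admissible} if it is purely imaginary and tangent to $b\Om$. We say that \emph{condition $(V_{p,q})$} holds if there is a constant $C_0$ with the following property. For every $\eps>0$ there are an admissible field $T_\eps$ and a constant $C_\eps$ such that
\begin{equation}\label{eq:V1}
C_0^{-1}\le|\gamma(T_\eps)|\le C_0\quad\text{on }b\Om
\end{equation}
and such that $\alpha_\eps=-(\Lie_{T_\eps}\gamma)^{1,0}$ satisfies
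\begin{equation}\label{eq:V2}
\|\alpha_\eps\#u\|^2\le\eps\big(\|\db u\|^2+\|\dbs u\|^2+\|u\|^2\big)+C_\eps\|u\|_{-1}^2
\end{equation}
for all $u\in C^\infty_{p,q}(\bar\Om)\cap\Dom(\dbs)$. Here $\theta\#$ is the pointwise adjoint of $\bar\theta\wedge$.

The term $\eps\|u\|^2$ is absent in \cite{KhRa24}; including it only weakens the hypothesis. Tangency of $T_\eps$ is tacit there. It is used in \cite[Lemma 3.3]{KhRa24} and to place $T_\eps^su$ in $\Dom(\dbs)$, and the theorem is false without it (Remark \ref{rem:worm}).

\begin{theorem}[Khanh--Raich {\cite[Theorem 1.2]{KhRa24}}]\label{thm:main}
Let $0\le p_0\le n$ and $1\le q_0\le n$. Suppose that $(V_{p_0,q_0})$ holds and that some smooth function is strictly plurisubharmonic on $(p_0,q_0)$-forms near $b\Om$. Then for $0\le p\le n$ and $q_0\le q\le n$, the space $\cH_{p,q}(\Om)$ of $L^2$ harmonic forms lies in $C^\infty_{p,q}(\bar\Om)$, and with $N=N_{p,q}$ the operators
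\[
N,\quad \db N,\quad \dbs N,\quad N\db,\quad N\dbs,\quad \db\dbs N,\quad \dbs\db N,\quad \dbs N\db,\quad \db N\dbs
\]
are exactly regular.
\end{theorem}

Compositions such as $N\db$ stand for their bounded extensions to $L^2$. We deduce Theorem \ref{thm:main} from a statement about one step of the $\db$-complex, which appears to be new. Fix $p$, and suppose that $\db:L^2_{p,q-1}\to L^2_{p,q}$ has closed range $\cR_q$. Let $R_q$ be the orthogonal projection onto $\cR_q$, and let $R'_{q-1}$ be the orthogonal projection onto $(\ker\db)^\perp\subset L^2_{p,q-1}$. Let $G_qg$ be the solution of $\db u=R_qg$ of least norm.

\begin{theorem}\label{thm:step}
Let $1\le q\le n$. If $(V_{p,q})$ holds and $\db:L^2_{p,q-1}\to L^2_{p,q}$ has closed range, then $G_q$, $G_q^*$, $R_q$ and $R'_{q-1}$ are exactly regular.
\end{theorem}

This also yields the second theorem of Khanh and Raich \cite[Theorem 1.3]{KhRa24}, without their assumption on $\bar\alpha_\eps\wedge u$.

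\begin{corollary}\label{cor}
Let $1\le q\le n$. Suppose that $(V_{p,q})$ holds and that
$\|u\|^2\le c(\|\db u\|^2+\|\dbs u\|^2+\|u\|_{-1}^2)$
for all $u\in C^\infty_{p,q}(\bar\Om)\cap\Dom(\dbs)$. Then the conclusion of Theorem \ref{thm:main} holds in degree $(p,q)$.
\end{corollary}

The proofs in \cite{Str08,KhRa24} estimate $N$ directly. To control $\|u\|_s$ by $\|\db u\|_s+\|\dbs u\|_s$, they use Kohn's weighted Sobolev theory \cite{Koh73}, identities of Boas--Straube type \cite{BoSt90}, and a downward induction on $q$. The estimates involving $T_\eps$ must then survive an elliptic regularization. In \cite{KhRa24} the harmonic forms need a further argument.

We work instead with $K=(I+t\Box)^{-1}$. For small $t$ this operator is bounded on a given $H^m$, with no hypothesis on $\Om$. On $\cR_q$ we have $\Box^{-1}=t\sum_{j\ge1}K^j$, and the terms decay exponentially in $L^2$. One integration by parts shows that in $H^{2s}$ they grow more slowly than any exponential. Hence they decay exponentially in $H^s$. The fields $T_\eps$ are applied only to forms already known to be regular, and they play no part in the regularization.

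Several ingredients are borrowed. Lemma \ref{lem:degree} is the degree-raising argument of \cite[Lemma 2]{Str08}. Lemma \ref{lem:benign} repackages the benign derivative estimates of \cite{BoSt91}. The commutator computation in Proposition \ref{prop:key}, and the comparison of $T_\eps^m$ with a fixed $T^m$, follow \cite{Str08,KhRa24}; see also \cite[\S2.2]{Str25}. Lemma \ref{lem:K} is an easy case of the method of \cite{KoNi65}. Transferring a spectral gap by interpolation is a familiar device in semigroup theory (see, e.g., \cite{Arh26}), and \eqref{eq:iterate} is an inequality of Lasota--Yorke type \cite{LaYo73}. What is new here is the use of these last two ideas to replace the steps listed above.

Section \ref{sec:prelim} contains the preliminaries and Section \ref{sec:deriv} the derivative estimates. Theorem \ref{thm:step} is proved in Section \ref{sec:step}, and Theorem \ref{thm:main} and Corollary \ref{cor} in Section \ref{sec:main}. Section \ref{sec:reg} proves the boundedness of $K$.

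\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\vartheta$ be the formal adjoint of $\db$, and let $D=\db+\vartheta$, acting on $\bigoplus_q\Lambda^{p,q}$. We write $\|\cdot\|_m$ for the $H^m(\Om)$ norm, $\|\cdot\|=\|\cdot\|_0$, and
\[
[u]_m^2=\|u\|_m^2+\|Du\|_m^2 .
\]
For a form of pure degree, $\|Du\|_m^2=\|\db u\|_m^2+\|\vartheta u\|_m^2$. The norm $\|\cdot\|_{-1}$ may be that of the dual of $H^1$ or of $H^1_0$. Constants called $c$ do not depend on $\eps$; those called $C$ may.

Put $\nu=\di\rho\#$. Since $\nu^2=0$ and $\nu\nu^*+\nu^*\nu=|\di\rho|^2$, the kernel of $\nu$ is a subbundle near $b\Om$. A form $u\in H^1$ lies in $\Dom(\dbs)$ exactly when $\nu u=0$ on $b\Om$. This is a Dirichlet condition on some components of $u$. Hence
\[
\cD_q=C^\infty_{p,q}(\bar\Om)\cap\Dom(\dbs)
\]
is dense in $H^k\cap\Dom(\dbs)$ for $k\ge1$.

Fix a metric connection $\nabla$ on each $\Lambda^{p,q}$ that preserves $\ker\nu$ near $b\Om$. An admissible field $X$ acts on forms by
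\[
Xu=\nabla_Xu+\tfrac12(\operatorname{div}X)u .
\]
This operator preserves $\cD_q$, and $(Xu,w)=(u,Xw)$ for all $u,w\in H^1$. Its principal symbol is scalar, so $[S,X]$ has order at most $k$ whenever $S$ does. Fix an admissible field $T$ with $\di\rho(T)=1$ on $b\Om$. Fix also admissible fields $X_1,\dots,X_r$ that generate, over $C^\infty(\bar\Om)$, all fields tangent to $b\Om$. We write $X^I$ for a product of $|I|$ of them.

Let $\om_1,\dots,\om_n$ be a local orthonormal frame of $(1,0)$-forms, with dual frame $L_1,\dots,L_n$. If $\di\db\phi=\sum\phi_{j\bar k}\,\om_j\wedge\bar\om_k$, set
\[
\cL_\phi(u)=\sum_{j,k}\phi_{j\bar k}\langle\om_j\#u,\om_k\#u\rangle .
\]
The function $\phi$ is \emph{strictly plurisubharmonic on $(p,q)$-forms} where $\cL_\phi$ is positive definite on $\Lambda^{p,q}$. Equivalently, every sum of $q$ eigenvalues of $(\phi_{j\bar k})$ is positive.

\subsection{Classical results}
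Besides standard Hilbert space theory, we use the following facts.

\begin{enumerate}
\item[(A)] (\cite[\S\S2.1, 3.1]{Hor65}, \cite[\S5.3]{ChSh01}.) The space $\cD_q$ is dense in $\Dom(\db)\cap\Dom(\dbs)$ for the graph norm. For $u\in\cD_q$ and real $\phi\in C^\infty(\bar\Om)$, the Morrey--Kohn--H\"ormander inequalities hold:
\begin{gather}
[u]_0^2\approx\|u\|^2+\|\nabla^{0,1}u\|^2+\int_{b\Om}\cL_\rho(u)\,dS,\label{eq:MK}\\
\int_\Om\cL_\phi(u)e^{-\phi}\,dV\le c\big(\|\db u\|_\phi^2+\|\dbs_\phi u\|_\phi^2+\|u\|_\phi^2\big).\label{eq:Hor}
\end{gather}
The subscript $\phi$ refers to the weight $e^{-\phi}$, and $c$ does not depend on $\phi$. The boundary integrand in \eqref{eq:MK} is nonnegative by pseudoconvexity.

\item[(B)] (\cite[Theorems 1.1.2, 1.1.3]{Hor65}.) Suppose that $\|u\|\le c(\|\db u\|+\|\dbs u\|+\|Bu\|)$ on $\Dom(\db)\cap\Dom(\dbs)\cap L^2_{p,q}$, where $B$ is compact for the graph norm. Then $\db$ has closed range in $L^2_{p,q}$ and in $L^2_{p,q+1}$, and the first of these ranges has finite codimension in $\ker\db$. The same holds with a weight.

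\item[(C)] (Coercive problems; \cite{KoNi65}, \cite[Chapter II]{FoKo72}.) Let $Q(u,\phi)=\sum_i(S_iu,S_i\phi)$, where the $S_i$ are finitely many operators of order at most one with smooth coefficients. Suppose that $Q(u,u)$ dominates $\|u\|_1^2$ on $V=H^1_{p,q}\cap\Dom(\dbs)$. Then for smooth $g$, the solution $u\in V$ of $Q(u,\phi)=(g,\phi)$, $\phi\in V$, is smooth on $\bar\Om$.

\item[(D)] (\cite[Chapter 1]{LiMa72}.) The spaces $H^s(\Om)$, $s\ge0$, form an interpolation scale. In particular, an operator of norm $a$ on $L^2$ and norm $b$ on $H^{2s}$ has norm at most $c_s\sqrt{ab}$ on $H^s$. Also, for $m\ge1$ and $\eta>0$ we have $\|u\|_{m-1}\le\eta\|u\|_m+C_\eta\|u\|$.
\end{enumerate}

\subsection{Passing to other degrees}

\begin{lemma}\label{lem:range}
Suppose that $\lambda$ is strictly plurisubharmonic on $(p_0,q_0)$-forms near $b\Om$. Then for all $p$ and all $q\ge q_0$, the operator $\db$ has closed range in $L^2_{p,q}$, and $\dim\cH_{p,q}(\Om)<\infty$.
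\end{lemma}

\begin{proof}
After a cutoff we may assume $\lambda\in C^\infty(\bar\Om)$. Near $b\Om$, every sum of $q$ eigenvalues of $(\lambda_{j\bar k})$ is positive. Hence $\cL_\lambda(u)\ge a|u|^2-|\zeta u|^2$ on $\bar\Om$ for some $a>0$ and $\zeta\in C_c^\infty(\Om)$. For $\phi=\tau\lambda$ with $\tau$ large, \eqref{eq:Hor} gives
\[
\|u\|_\phi^2\le c\big(\|\db u\|_\phi^2+\|\dbs_\phi u\|_\phi^2\big)+\tau\|\zeta u\|_\phi^2 .
\]
The map $u\mapsto\zeta u$ is compact for the graph norm, by interior ellipticity and Rellich's lemma. By (B), the range of $\db$ is closed and has finite codimension in $\ker\db$. Neither property depends on the weight.
\end{proof}

\begin{lemma}\label{lem:degree}
Condition $(V_{p_0,q_0})$ implies $(V_{p,q})$ for all $p$ and all $q\ge q_0$.
\end{lemma}

\begin{proof}
Choose finitely many real cutoffs $\chi_i$, each supported in the domain of an orthonormal frame, with $\sum\chi_i^2=1$ on $\bar\Om$. Fix an increasing $p_0$-tuple $I_0$. For $u\in\cD_q$ and $\mu=(i,I,J)$, with $I$ and $J$ increasing of lengths $p$ and $q-q_0$, define
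\[
u^\mu=\chi_i\sideset{}{'}\sum_{|K|=q_0}u_{I,KJ}\,\om^{I_0}\wedge\bar\om^K .
\]
Here the coefficients of $u$ are extended antisymmetrically. Counting indices gives, for every $(1,0)$-form $\theta$,
\[
\sum_\mu|\theta\#u^\mu|^2=b\,|\theta\#u|^2,\qquad b=\tbinom{q-1}{q_0-1}.
\]
With $\theta=\di\rho$, this shows that $u^\mu\in\Dom(\dbs)$. Diagonalizing $(\rho_{j\bar k})$ at a point, it also shows that $\sum_\mu\cL_\rho(u^\mu)=b\,\cL_\rho(u)$. Hence $\sum_\mu[u^\mu]_0^2\le c[u]_0^2$ by \eqref{eq:MK}. Also $\|u^\mu\|_{-1}\le c\|u\|_{-1}$. Summing \eqref{eq:V2} over the $u^\mu$ gives \eqref{eq:V2} for $u$, with $c\eps$ in place of $\eps$. Now relabel the family $T_\eps$.
\end{proof}

\section{Controlling derivatives}\label{sec:deriv}

All operators in this section are differential operators with coefficients smooth on $\bar\Om$. The letter $B$ denotes an operator of order zero. The first lemma says that the boundary is noncharacteristic for $D$.

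\begin{lemma}\label{lem:normal}
Every operator $S$ of order at most $k$ can be written as
\[
S=S'D+\sum_{|I|\le k}B_IX^I,
\]
where $S'$ has order at most $k-1$ (and $S'=0$ if $k=0$).
\end{lemma}

\begin{proof}
Take a field $W$ with $W\rho=1$ near $b\Om$. Modulo operators $\sum B_iX_i+B_0$, every first order operator has the form $B\nabla_W$, and $D$ equals $(\nu^*-\nu)\nabla_W$. Since $(\nu^*-\nu)^2=-|\di\rho|^2$, we can solve for $\nabla_W$ near $b\Om$. Away from $b\Om$ the $X_i$ span all directions. This proves the case $k=1$. The general case follows by induction, because $DX_i=X_iD+[D,X_i]$ and $[D,X_i]$ has order at most one.
\end{proof}

For $S$ of order at most $m$, let $\sigma(S)$ be the bundle map obtained from its part of order $m$ by replacing each $\nabla_Z$ with $\di\rho(Z)$. Thus $\sigma(S)$ is the principal symbol at the covector $\di\rho$, and $\sigma$ is multiplicative. We have $\sigma(\vartheta)=-\nu$. For an admissible field $X$ we have $\sigma(X)=\gamma(X)$ on $b\Om$.

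\begin{lemma}\label{lem:benign}
Let $S$ have order at most $m$, where $m\ge1$. Suppose that $\sigma(S)$ vanishes on $\ker\nu$ at every point of $b\Om$. Then
\[
\|Su\|^2\le C[u]_{m-1}[u]_m,\qquad u\in\cD_q .
\]
\end{lemma}

\begin{proof}
Call a field $Z$ \emph{benign} if $\di\rho(Z)=0$ on $b\Om$. The $(1,0)$-part $Y$ of such a field is tangent to $b\Om$. Two integrations by parts therefore give $\|\nabla_Yu\|^2=\|\nabla_{\bar Y}u\|^2+O(\|u\|\|u\|_1)$. By \eqref{eq:MK},
\begin{equation}\label{eq:Z}
\|\nabla_Zu\|^2\le C[u]_0\|u\|_1,\qquad u\in\cD_q.
\end{equation}

Next let $S=S'\nabla_Z$, with $Z$ benign and $S'$ of order at most $m-1$. Apply Lemma \ref{lem:normal} to $S'$ and commute:
\[
S=S''D+\sum_{|I|\le m-1}B_I\nabla_ZX^I+S_0,
\]
where $S''$ and $S_0$ have order at most $m-1$. For such $S$ the lemma follows from \eqref{eq:Z} applied to $X^Iu$, since $[X^Iu]_0\le C[u]_{m-1}$.

In general, $\sigma(S)=B\nu$ on $b\Om$ for some $B$. Adding $BT^{m-1}\vartheta$, which satisfies the estimate, we may assume that $\sigma(S)=0$ on $b\Om$. So $\sigma(S)=\rho B'$ for some $B'$. Every field $W$ is the sum of $\di\rho(W)T$ and a benign field. Hence $S$ equals $\rho B'T^m$ modulo operators of order $m-1$ and operators $S'\nabla_Z$ as above. As $\rho T$ is benign, $\rho B'T^m$ is also a sum of such operators.
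\end{proof}

The next proposition is the only place where the vector field hypothesis enters the proof of Theorem \ref{thm:step}.

\begin{proposition}\label{prop:key}
Assume $(V_{p,q})$. Let $m\ge1$ and $\eps>0$, and put $A=T_\eps^m$. Then every $v\in H^{2m+1}_{p,q}\cap\Dom(\dbs)$ satisfies
\begin{align}
\|v\|_m^2&\le c\|Av\|^2+c\eps[v]_m^2+C[v]_0^2,\label{eq:a}\\
-\Rre(\vartheta v,\vartheta A^2v)&\le c\eps[v]_m^2+C[v]_0^2.\label{eq:b}
\end{align}
\end{proposition}

\begin{proof}
By density we may take $v\in\cD_q$. Write $\mathcal E$ for any quantity bounded by $C[v]_{m-1}[v]_m$. By (D), $|\mathcal E|\le\eps[v]_m^2+C[v]_0^2$. By \eqref{eq:V1}, the boundary values of $\gamma(T_\eps)$ and $1/\gamma(T_\eps)$ have smooth extensions $h$ and $\tilde h$ to $\bar\Om$ that are bounded by $C_0$.

For a fixed operator $S$ of order at most $m$, Lemma \ref{lem:benign} applies to $S-\tilde h^m\sigma(S)A$. So $\|Sv\|^2\le c\|Av\|^2+\mathcal E$. Summing over finitely many $S$ gives \eqref{eq:a}.

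For \eqref{eq:b}, put $S_1=[\vartheta,T_\eps]$ and $e_j=\om_j\#$. Modulo terms of order zero, $\vartheta=-\sum_je_j\nabla_{L_j}$ and
\[
S_1=\sum_j\Big(e_j\nabla_{[T_\eps,L_j]}+(\nabla_{T_\eps}e_j)\nabla_{L_j}\Big).
\]
Now $\nu=\sum_j(L_j\rho)e_j$ and $\di\rho([T_\eps,L_j])=T_\eps(L_j\rho)-(\Lie_{T_\eps}\di\rho)(L_j)$. Together with $\di\rho=\gamma+\frac12d\rho$, these give
\[
\sigma(S_1)=\nabla_{T_\eps}\nu-(\Lie_{T_\eps}\di\rho)^{1,0}\#
=\nabla_{T_\eps}\nu+\alpha_\eps\#-\tfrac12\di(T_\eps\rho)\# .
\]
Over $b\Om$, the first term on the right vanishes on $\ker\nu$ because $\nabla$ preserves $\ker\nu$. The last term is a multiple of $\nu$ there, because $T_\eps\rho=0$ on $b\Om$. So Lemma \ref{lem:benign} applies to $T_\eps^{m-1}S_1-h^{m-1}\alpha_\eps\#T^m$. We use it together with \eqref{eq:V2} for the form $T^mv\in\cD_q$. Since $[T^mv]_0\le c[v]_m$ and $\|T^mv\|_{-1}\le c\|v\|_{m-1}$, we get
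\begin{equation}\label{eq:comm}
\|T_\eps^{m-1}S_1v\|^2\le c\|\alpha_\eps\#T^mv\|^2+\mathcal E\le c\eps[v]_m^2+\mathcal E .
\end{equation}

The iterated commutators $S_{i+1}=[S_i,T_\eps]$ have order at most one, and
\[
\vartheta A^2=A^2\vartheta+\sum_{i=1}^{2m}\binom{2m}{i}T_\eps^{2m-i}S_i .
\]
Apply this to $v$, pair with $\vartheta v$, and use the symmetry of $T_\eps$. The terms with $i\ge2$ are $O(\|\vartheta v\|_{m-1}\|v\|_m)$. Therefore
\[
\Rre(\vartheta v,\vartheta A^2v)=\|A\vartheta v\|^2+2m\Rre(A\vartheta v,T_\eps^{m-1}S_1v)+\mathcal E
\ge-m^2\|T_\eps^{m-1}S_1v\|^2+\mathcal E .
\]
With \eqref{eq:comm}, this proves \eqref{eq:b}.
\end{proof}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

\subsection{The resolvent}
For $t>0$ let $K=(I+t\Box)^{-1}$. For $g\in L^2_{p,q}$, the form $v=Kg$ is the unique element of $\Dom(\db)\cap\Dom(\dbs)$ with
\begin{equation}\label{eq:weak}
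(v,\phi)+t(Dv,D\phi)=(g,\phi)\quad\text{for all }\phi\in\Dom(\db)\cap\Dom(\dbs).
\end{equation}
The operator $K$ commutes with $\db$ on $\Dom(\db)$. The following lemma uses none of our hypotheses. It is proved in Section \ref{sec:reg}.

\begin{lemma}\label{lem:K}
For each integer $k\ge0$ there is $t>0$ such that
\[
[K(g+\db f)]_l\le c\big(\|g\|_l+\|f\|_l\big),\qquad l=0,\dots,k,
\]
for all $q\ge1$, $g\in C^\infty_{p,q}(\bar\Om)$ and $f\in C^\infty_{p,q-1}(\bar\Om)$; in particular, the left side is finite. By density, $K$, $DK$, $K\db$ and $\dbs K\db$ are bounded on these spaces $H^l$.
\end{lemma}

\subsection{Powers of the resolvent}
Assume the hypotheses of Theorem \ref{thm:step}. Fix an integer $s\ge1$, put $m=2s$, and fix $t$ as in Lemma \ref{lem:K} with $k=2m+1$. Constants may now depend on $t$.

The space $\cR_q$ reduces $\Box$, and on it $\Box=\db\dbs$. Closed range means that $\Box\ge c_0>0$ there. So the norm of $K$ on $\cR_q$ is at most
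\[
\beta=(1+tc_0)^{-1}<1 .
\]

\begin{proposition}\label{prop:decay}
For $j\ge1$, the operators $K^j\db$ and $\dbs K^j\db$ on $(p,q-1)$-forms have norm $O(\beta^{j/4})$ on $H^s$.
\end{proposition}

\begin{proof}
Let $f\in C^\infty_{p,q-1}(\bar\Om)$ and $v_j=K^j\db f$. Each $v_j$ lies in $\cR_q$, so $\db v_j=0$. By Lemma \ref{lem:K}, $v_j\in H^{2m+1}\cap\Dom(\dbs)$.

\smallskip
\textbf{Step 1: Decay in $L^2$.} Lemma \ref{lem:K} gives $[v_1]_0\le c\|f\|$ and $[v_{j+1}]_0\le c\|v_j\|$. Since $\|v_j\|\le\beta^{j-1}\|v_1\|$,
\begin{equation}\label{eq:L2}
[v_j]_0\le c\beta^j\|f\| .
\end{equation}

\smallskip
\textbf{Step 2: Slow growth in $H^m$.} Let $\|f\|_m\le1$, and put $a_j=[v_j]_m^2$ and $A=T_\eps^m$. For $j\ge2$, take $g=v_{j-1}$ and $\phi=A^2v_j$ in \eqref{eq:weak}. As $\db v_j=0$,
\[
\|Av_j\|^2+t\Rre(\vartheta v_j,\vartheta A^2v_j)=\Rre(Av_{j-1},Av_j)\le\tfrac12\|Av_{j-1}\|^2+\tfrac12\|Av_j\|^2 .
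\]
By \eqref{eq:b},
\begin{equation}\label{eq:iterate}
\|Av_j\|^2\le\|Av_{j-1}\|^2+c\eps a_j+C[v_j]_0^2 .
\end{equation}
Lemma \ref{lem:K} gives $a_1\le c$, hence $\|Av_1\|\le C$. By \eqref{eq:L2}, $\sum_j[v_j]_0^2\le c$. Summing \eqref{eq:iterate}, we obtain
\[
\|Av_j\|^2\le C+c\eps(a_1+\dots+a_j),\qquad j\ge1 .
\]
Lemma \ref{lem:K} and \eqref{eq:a} then give
\[
a_{j+1}\le c\|v_j\|_m^2\le C+c\eps(a_1+\dots+a_j),
\]
with constants independent of $j$ and $f$. By induction, $a_j\le C(1+c\eps)^{j-1}$. The constant $c$ does not depend on $\eps$, so we may choose $\eps$ with $1+c\eps\le\beta^{-1}$. Thus
\begin{equation}\label{eq:Hm}
[v_j]_{2s}\le C\beta^{-j/2}\|f\|_{2s}.
\end{equation}

\smallskip
\textbf{Step 3: Interpolation.} By \eqref{eq:L2} and \eqref{eq:Hm}, the maps $f\mapsto v_j$ and $f\mapsto\dbs v_j$ have norm $O(\beta^j)$ on $L^2$ and $O(\beta^{-j/2})$ on $H^{2s}$. Now apply (D).
\end{proof}

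\begin{proof}[Proof of Theorem \ref{thm:step}]
On $\cR_q$ we have $t\Box K=I-K$, and hence
\[
\Box^{-1}=t\sum_{j\ge1}K^j,\qquad \Box^{-1}=\Box^{-2}\Box=t^2\sum_{j\ge1}jK^j\,\db\dbs K .
\]
Also $G_q=\dbs\Box^{-1}R_q$. So on smooth forms $G_q^*=\Box^{-1}\db$ and $R'_{q-1}=\dbs\Box^{-1}\db$. Both $G_q$ and $\dbs K$ vanish on $\cR_q^\perp=\ker\dbs$. It follows that
\[
G_q^*=t\sum_{j\ge1}K^j\db,\qquad
R'_{q-1}=t\sum_{j\ge1}\dbs K^j\db,\qquad
G_q=t^2\sum_{j\ge1}j\,(\dbs K^j\db)(\dbs K).
\]
By Proposition \ref{prop:decay} and Lemma \ref{lem:K}, all three series converge in the operator norm of $H^s$. Finally,
\[
R_q=t\db\dbs K+KR_q=I-K-t\dbs K\db+G_q^*(\dbs K),
\]
and each term on the right is bounded on $H^s$. The four operators do not depend on $t$, and the integer $s$ was arbitrary. Nonintegral $s$ follow from (D).
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:main}

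In both cases $\db$ has closed range in degrees $(p,q)$ and $(p,q+1)$, and $\cH_{p,q}(\Om)$ is finite dimensional. For Theorem \ref{thm:main} this is Lemma \ref{lem:range}. For Corollary \ref{cor} it follows from (A) and (B), since $L^2$ embeds compactly in $H^{-1}$.

By Lemma \ref{lem:degree}, Theorem \ref{thm:step} applies in both degrees. (If $q=n$, then $G_{q+1}$, $R_{q+1}$ and $R'_q$ are zero.) The Hodge decomposition gives
\begin{gather*}
\dbs N=G_q,\qquad N\db=G_q^*,\qquad N\dbs=G_{q+1},\qquad \db N=G_{q+1}^*,\\
\db\dbs N=R_q,\qquad \dbs\db N=R'_q,\qquad \dbs N\db=R'_{q-1},\qquad \db N\dbs=R_{q+1},\\
N=G_q^*G_q+G_{q+1}G_{q+1}^* .
\end{gather*}
So all nine operators are exactly regular, and so is the harmonic projection $I-R_q-R'_q$. This projection therefore maps $C^\infty_{p,q}(\bar\Om)$ onto a dense subspace of $\cH_{p,q}(\Om)$ consisting of smooth forms. A dense subspace of a finite dimensional space is the whole space. \qed

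\begin{remark}\label{rem:worm}
The tangency of $T_\eps$ cannot be dropped. Put $x=\log|w|^2$, and consider a worm domain in $\mathbb C^2$ with the defining function
\[
\rho=e^x\big(|z+e^{ix}|^2-1+\varphi(x)\big).
\]
It is strictly pseudoconvex off the annulus $\{z=0,\ \varphi(x)=0\}$, on which $\rho_z=e^{(1-i)x}$. Take a $(1,0)$-field $Z$ with $Z\rho=(1+i)e^{2x}$ near $b\Om$, and put $T_\eps=Z-\bar Z$ for all $\eps$. Then $\gamma(T_\eps)=e^{2x}$ near $b\Om$. On the annulus, Cartan's formula gives
\[
\alpha_\eps(w\di_w)=-w\di_w(e^{2x})+\di\db\rho(w\di_w,\bar Z)=-2e^{2x}+(1+i)(1-i)e^{2x}=0 .
\]
The normal component of a form satisfies a compactness estimate, and so does its part away from the annulus. Hence \eqref{eq:V1} and \eqref{eq:V2} hold in degree $(0,1)$. Yet the Bergman projection $I-\dbs N_{0,1}\db$ is not exactly regular \cite{Bar92}. Normalizing $|d\rho|$ does not help: after the change of variables $(z,w)\mapsto(zw^2,w)$, it is constant on the annulus.
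\end{remark}

\section{Elliptic regularization}\label{sec:reg}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Let $0<t,\delta\le1$, and set
\[
\tn{u}_l^2=\sum_{|I|\le l}\|X^Iu\|^2,\qquad D_\delta u=(Du,\delta X_1u,\dots,\delta X_ru).
\]
By Lemma \ref{lem:normal}, $\|u\|^2+t\|D_\delta u\|^2$ dominates $\|u\|_1^2$. So by (C) there is $v_\delta\in\cD_q$ with
\begin{equation}\label{eq:reg}
(v_\delta,\phi)+t(D_\delta v_\delta,D_\delta\phi)=(g,\phi)+(f,\vartheta\phi),\qquad\phi\in\cD_q .
\end{equation}
Put $b_l^2=\tn{v_\delta}_l^2+t\tn{D_\delta v_\delta}_l^2$ and $F_l=\|g\|_l+\|f\|_l$. Below, $c_l$ is independent of $t$ and $\delta$, and $C_t$ is independent of $\delta$.

\smallskip
\textbf{Step 1: Tangential derivatives.} The choice $\phi=v_\delta$ gives $b_0\le C_tF_0$. For $1\le l\le k$, let $E=\sum_{|I|\le l}(X^I)^*X^I$, where $(X^I)^*$ is the product in reverse order. If $S$ has order one, then $[S,E]$ is a sum of terms $X^JS'$ with $|J|\le2l-1$ and $S'$ of order at most one. In the pairing $(w,X^JS'u)$, move $\min(|J|,l)$ factors onto $w$, and apply Lemma \ref{lem:normal} to $S'$. This gives, for smooth $u$ and $w$,
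\[
\Big|(w,SEu)-\sum_{|I|\le l}(X^Iw,X^ISu)\Big|\le c_l\tn{w}_l\big(\tn{u}_l+\tn{Du}_{l-1}\big).
\]
Take $\phi=Ev_\delta$ in \eqref{eq:reg}, and use this bound with $S=D$, $X_i$ and $\vartheta$. We obtain
\begin{align*}
b_l^2&\le C_tF_lb_l+c_l\big(t\tn{D_\delta v_\delta}_l+F_l\big)\big(\tn{v_\delta}_l+\tn{Dv_\delta}_{l-1}\big)\\
&\le c_l\sqrt t\,b_l^2+C_t(F_l+b_{l-1})b_l .
\end{align*}
Fix $t$ so that $c_l\sqrt t\le\frac12$ for all $l\le k$. By induction, $b_l\le C_tF_l$ for $l\le k$.

\smallskip
\textbf{Step 2: The limit.} As $\delta\to0$, a subsequence of $v_\delta$ converges weakly in $\Dom(\db)\cap\Dom(\dbs)$ to some $v$. The terms $\delta^2(X_iv_\delta,X_i\phi)$ in \eqref{eq:reg} are $O(\delta)$. So (A) and \eqref{eq:weak} show that $v=K(g+\db f)$. The bounds of Step 1 pass to the limit:
\[
\tn{v}_l+\tn{Dv}_l\le C_tF_l,\qquad l\le k .
\]

\smallskip
\textbf{Step 3: Normal derivatives.} In the sense of distributions, $tD(Dv)=g+\db f-v$. Lemma \ref{lem:normal} is an identity of differential operators, so we may apply it to the distributions $v$ and $Dv$. For $1\le l\le k$ it gives
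\[
[v]_l\le C_t\big(\tn{v}_l+\tn{Dv}_l+[v]_{l-1}+F_l\big).
\]
The lemma follows by induction on $l$.
\end{proof}

\end{document}
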